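\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools,a4wide}
\usepackage[colorlinks,citecolor=green,linkcolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\lip}{\mathrm{lip}}
\newcommand{\DIFF}{\mathrm{D}}
\newcommand{\heat}{\mathsf{h}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\mass}{\mathsf{m}}
\newcommand{\XX}{\mathsf{X}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\Surf}{\mathcal{S}}
\newcommand{\LIPbs}{\mathrm{LIP}_{\mathrm{bs}}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\dd}{\mathrm{d}}

\title{Sobolev and BV functions on $\RCD$ spaces\\ via quantiles under the heat kernel}
\author{Claude}
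\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brena, Pasqualetto and Pinamonti showed that on an $\RCD(K,N)$ space the Cheeger $p$-energies and the total variation are short-time limits of double integrals against the heat kernel. We give a short proof, which is the same for all $p\in[1,\infty)$ and uses neither blow-ups nor structure theory. The upper and the lower bound both follow from one slope estimate for averages of quantiles. The dimension plays no role, so the formula extends to $\RCD(K,\infty)$ spaces.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection*{General overview}
A metric measure space is $\RCD(K,N)$ if its heat flow is linear and, in a synthetic sense, it has Ricci curvature at least $K$ and dimension at most $N$. This paper is about recovering the Sobolev and BV energies of a function on such a space from its increments, averaged against the heat kernel.
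\medskip

Formulas of this kind go back to Bourgain--Brezis--Mironescu \cite{BBM} and, for BV functions, to D\'avila \cite{Dav}. With the heat kernel as a mollifier, they were studied in $\RR^n$ by Ledoux \cite{Led} and Miranda--Pallara--Paronetto--Preunkert \cite{MPPP}, and on compact manifolds by Alonso Ruiz--Baudoin \cite{AB}. See Gennaioli--Stefani \cite{GS} for recent Euclidean results.
\medskip

On $\RCD(K,N)$ spaces with $N<\infty$ the formula is due to Brena--Pasqualetto--Pinamonti \cite{BPP}. For $p>1$ they follow G\'orny \cite{Gor} and blow up Lipschitz functions at regular points, using Cheeger's differentiation theorem. For $p=1$ they reduce to sets and blow up at the reduced boundary, using the $\RCD$ version of De Giorgi's theorem. Both cases also need Gaussian bounds for the kernel, the stability of the heat flow under Gromov--Hausdorff convergence, and earlier nonlocal characterizations of $W^{1,p}$ and BV. The proof below needs none of these tools.

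\subsection*{Statement of results}
Let $p_t(x,y)$ be the heat kernel. For $p\in[1,\infty)$ and $t>0$ we set
\[
\EE_{p,t}(f)\coloneqq\iint p_t(x,y)|f(x)-f(y)|^p\,\dd\mass(x)\,\dd\mass(y).
\]
The Cheeger energy $\Ch_p$ is recalled in \eqref{eq:Ch}. For $p>1$ it is finite exactly on $W^{1,p}(\XX)$.

\begin{thm}\label{main1}
Let $(\XX,\dist,\mass)$ be an $\RCD(K,\infty)$ space, $p\in[1,\infty)$ and $f\in L^p(\mass)$. Then the following limit exists in $[0,+\infty]$, and
\[
\lim_{t\searrow0}\frac{\EE_{p,t}(f)}{t^{p/2}}=\frac{2^p}{\sqrt\pi}\,\Gamma\Big(\frac{p+1}{2}\Big)\Ch_p(f).
\]
\end{thm}

Every $\RCD(K,N)$ space is $\RCD(K,\infty)$, so this contains \cite[Theorem 1.1]{BPP}. The case $p=1$ gives \cite[Theorem 1.2]{BPP}:

\begin{thm}\label{main2}
Let $(\XX,\dist,\mass)$ be an $\RCD(K,N)$ space with $N<\infty$, and let $f\in L^1(\mass)$. Then, in $[0,+\infty]$,
\[
\lim_{t\searrow0}\frac{\EE_{1,t}(f)}{\sqrt t}=\frac{2}{\sqrt\pi}\,|\DIFF f|(\XX).
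\]
\end{thm}

These are the main results. In Section \ref{sec:jump} we also deduce from Theorem \ref{main2} the jump formula \cite[Theorem 1.3]{BPP}. Its statement involves the fine structure of BV functions, and that section is the only place where such structure is used.

\subsection*{Strategy of the proof}
Fix $t>0$ and a bounded function $g$. For each $x$, let $q(x,\cdot)$ be the nondecreasing function on the Gaussian line having the same law as $g$ has under $p_t(x,\cdot)\mass$. The Bakry--Ledoux inequality says that moving $x$ by a distance $r$ changes $q(x,\cdot)$ by no more than a translation of size about $r/\sqrt{2t}$. This bounds the slope of every average $\int q(x,z)\rho(z)\,\dd z$ (Lemma \ref{lem:quantile}). We use two weights $\rho$.

For the lower bound we choose $\rho$ so that H\"older's inequality is sharp on linear functions. The average is then a Lipschitz approximation of $f$ whose $p$-energy is controlled by $\EE_{p,t}(f)$ with the right constant, and lower semicontinuity concludes. For the upper bound we take the Gaussian weight. This gives a gradient estimate for the heat flow, and hence a differential inequality for $t\mapsto\EE_{p,t}(f)$.
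\medskip

Several ingredients are borrowed. Lemma \ref{lem:BL} and its proof are due to Bakry--Ledoux \cite{BL} and Bakry--Gentil--Ledoux \cite{BGL}, who also apply it to level sets; De Ponti--Mondino \cite[Proposition 3.1]{DM} extended the underlying gradient bound to $\RCD(K,\infty)$ spaces. For $p=1$ the upper bound is essentially Ledoux's \cite{Led}, in the form given in \cite{DM}. The closest precedent for the lower bound is due to Neeman \cite{Nee}, who used the Bakry--Ledoux inequality to approximate a set of small noise sensitivity by a set of small perimeter, with the sharp constant. Proposition \ref{prop:lower} extends his idea from sets to functions and to all $p$. Estimate \eqref{eq:grad} is dual to the moment bounds for $\nabla\log p_t$ that Bamler \cite{Bam} and, with the Gaussian constant, Koirala \cite[Section 5]{Koi} obtained along Ricci flows. We have not found in the literature the approximation by averages of quantiles, nor the resulting proof of Theorem \ref{main1}.

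\section{Preliminaries}
\subsection{Sobolev calculus}
Throughout, $(\XX,\dist)$ is complete and separable, and $\mass$ is a Borel measure with full support that is finite on bounded sets. We write $\lip(u)(x)\coloneqq\limsup_{y\to x}|u(y)-u(x)|/\dist(x,y)$ for the slope (zero at isolated points), and $\LIPbs(\XX)$ for the Lipschitz functions with bounded support. For $p\in[1,\infty)$ and $f\in L^p(\mass)$,
\begin{equation}\label{eq:Ch}
\Ch_p(f)\coloneqq\inf\Big\{\liminf_{n\to\infty}\int\lip(f_n)^p\,\dd\mass\;\Big|\;f_n\in\LIPbs(\XX),\ f_n\to f\text{ in }L^p(\mass)\Big\}.
\end{equation}
This functional is lower semicontinuous in $L^p(\mass)$. Fix a point $\bar x$ and consider the cut-offs $\eta_R\coloneqq(1-\dist(\cdot,B_R(\bar x))/R)^+$. Since $\lip(\eta_Ru)\le\lip(u)+|u|/R$, letting $R\to\infty$ gives
\begin{equation}\label{eq:cutoff}
\Ch_p(u)\le\int\lip(u)^p\,\dd\mass\quad\text{for every bounded Lipschitz }u\in L^p(\mass).
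\end{equation}

\subsection{Functions of bounded variation}
The total variation $|\DIFF f|(\XX)$ is defined as in \eqref{eq:Ch} with $p=1$, but with locally Lipschitz $f_n$ converging to $f$ in $L^1_{\rm loc}(\mass)$. The space $\BV(\XX)$ consists of the $f\in L^1(\mass)$ for which it is finite. If $\XX$ is proper, as $\RCD(K,N)$ spaces with $N<\infty$ are, then
\begin{equation}\label{eq:Ch1}
|\DIFF f|(\XX)=\Ch_1(f)\quad\text{for every }f\in L^1(\mass).
\end{equation}
The inequality $\le$ is clear. Conversely, if $(f_n)$ is admissible for $|\DIFF f|(\XX)$, then $\eta_Rf_n\in\LIPbs(\XX)$ and $\eta_Rf_n\to\eta_Rf$ in $L^1(\mass)$. Hence $\Ch_1(\eta_Rf)\le|\DIFF f|(\XX)+\|f\|_{L^1}/R$, and we let $R\to\infty$.

\subsection{The heat flow on \texorpdfstring{$\RCD$}{RCD} spaces}
From now on $(\XX,\dist,\mass)$ is an $\RCD(K,\infty)$ space. We denote by $|\nabla u|$ the minimal relaxed slope of $u\in W^{1,2}(\XX)$, by $\nabla u\cdot\nabla v$ the associated bilinear form, by $\Delta$ the Laplacian, and by $\heat_t=e^{t\Delta}$ the heat flow. Besides the chain rules for $\nabla$ and $\Delta$, and the bound $|\nabla u|\le\lip(u)$ for Lipschitz $u\in W^{1,2}(\XX)$, we use three standard facts. See \cite{AGS,AGMR} for the first two and \cite[Corollary 3.5]{Sav} for the third.
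\begin{itemize}
\item[i)] The heat kernel is symmetric, and $p_t(x,\cdot)\mass$ is a probability measure for every $x$. If $g$ is bounded and Borel, then $\heat_tg(x)=\int p_t(x,y)g(y)\,\dd\mass(y)$ is a Lipschitz function of $x$.
\item[ii)] If $u\in W^{1,2}(\XX)$ and $|\nabla u|\le L$ a.e., then $u$ has an $L$-Lipschitz representative.
\item[iii)] If $u\in W^{1,2}(\XX)$, then $|\nabla\heat_tu|\le e^{-Kt}\heat_t|\nabla u|$ a.e.
\end{itemize}
We put $\mu_t\coloneqq p_t\,\mass\otimes\mass$ and $\delta f(x,y)\coloneqq f(x)-f(y)$, so that $\EE_{p,t}(f)=\int|\delta f|^p\,\dd\mu_t$. Both marginals of $\mu_t$ equal $\mass$. We also set
\[
\sigma_t\coloneqq\Big(2\int_0^te^{2Ks}\,\dd s\Big)^{1/2},\qquad\tau_t\coloneqq\int_0^t\frac{\dd s}{\sigma_s}.
\]
Both are asymptotic to $\sqrt{2t}$ as $t\searrow0$. Finally, $\gamma=\varphi\,\dd z$ is the standard Gaussian measure on $\RR$, $\Phi$ is its distribution function, and $c_p\coloneqq(\int|z|^p\,\dd\gamma)^{1/p}$. Thus
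\begin{equation}\label{eq:const}
2^{p/2}c_p^p=\frac{2^p}{\sqrt\pi}\,\Gamma\Big(\frac{p+1}{2}\Big).
\end{equation}

\section{Main part}
\subsection{Auxiliary results}
We start with the Bakry--Ledoux inequality, including its short proof for completeness. We regard $\Phi^{-1}$ as a continuous map from $[0,1]$ to $[-\infty,+\infty]$.

\begin{lem}[\cite{BL,BGL,DM}]\label{lem:BL}
For every Borel set $A\subseteq\XX$, every $t>0$ and all $x,y\in\XX$,
\[
\Phi^{-1}\big(\heat_t\chi_A(x)\big)\le\Phi^{-1}\big(\heat_t\chi_A(y)\big)+\frac{\dist(x,y)}{\sigma_t}.
\]
\end{lem}
\begin{proof}
By monotone convergence we may assume $\mass(A)<\infty$. The function $I\coloneqq\varphi\circ\Phi^{-1}$ is smooth and positive on $(0,1)$, with $I''=-1/I$ and $(\Phi^{-1})'=1/I$. Fix $\varepsilon\in(0,1/2)$ and put
\[
v_r\coloneqq\varepsilon+(1-2\varepsilon)\heat_r\chi_A\in[\varepsilon,1-\varepsilon],\qquad\Lambda_s\coloneqq\heat_s\big(I(v_{t-s})\big)\quad\text{for }s\in[0,t).
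\]
For $r>0$ we have $v_r-\varepsilon\in D(\Delta)$ and $|\nabla v_r|\in L^2\cap L^\infty$. By the chain rule, $I(v_r)-I(\varepsilon)\in D(\Delta)$ and $(\Delta-\partial_r)I(v_r)=-|\nabla v_r|^2/I(v_r)$. Hence $s\mapsto\Lambda_s-I(\varepsilon)$ is locally Lipschitz in $L^2(\mass)$, and the Cauchy--Schwarz inequality and iii) give
\[
-\tfrac12\partial_s\Lambda_s^2=\heat_s\big(I(v_{t-s})\big)\,\heat_s\Big(\frac{|\nabla v_{t-s}|^2}{I(v_{t-s})}\Big)\ge\big(\heat_s|\nabla v_{t-s}|\big)^2\ge e^{2Ks}|\nabla v_t|^2.
\]
Integrating in $s$, we get $\sigma_t^2|\nabla v_t|^2\le\Lambda_0^2=I(v_t)^2$ a.e. So the continuous function $\Phi^{-1}(v_t)-\Phi^{-1}(\varepsilon)\in W^{1,2}(\XX)$ has gradient at most $1/\sigma_t$, and it is $1/\sigma_t$-Lipschitz by ii). Now let $\varepsilon\searrow0$.
\end{proof}

Given $t>0$ and a bounded Borel function $g$, define its \emph{quantiles} by
\[
q(x,z)\coloneqq\min\big\{a\in\RR\;\big|\;\heat_t\chi_{\{g\le a\}}(x)\ge\Phi(z)\big\},\qquad x\in\XX,\ z\in\RR.
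\]
Then $|q|\le\sup|g|$, the function $q(x,\cdot)$ is nondecreasing, and $q(x,z)\le a$ if and only if $\Phi(z)\le\heat_t\chi_{\{g\le a\}}(x)$. In particular,
\begin{equation}\label{eq:law}
\text{the law of }q(x,\cdot)\text{ under }\gamma\text{ equals the law of }g\text{ under }p_t(x,\cdot)\mass.
\end{equation}

\begin{lem}\label{lem:quantile}
Let $\rho\in W^{1,1}(\RR)$ be nonnegative. Then $u(x)\coloneqq\int q(x,z)\rho(z)\,\dd z$ is bounded and Lipschitz, and
\[
\sigma_t\,\lip(u)(x)\le-\int q(x,z)\rho'(z)\,\dd z\quad\text{for every }x\in\XX.
\]
\end{lem}
\begin{proof}
Let $x,y\in\XX$ and $\ell\coloneqq\dist(x,y)/\sigma_t$. For $a=q(x,z+\ell)$ we have $\heat_t\chi_{\{g\le a\}}(x)\ge\Phi(z+\ell)$. Lemma \ref{lem:BL} gives $\heat_t\chi_{\{g\le a\}}(y)\ge\Phi(z)$, that is, $q(y,z)\le a$. Exchanging $x$ and $y$ as well, we obtain
\[
q(x,z-\ell)\le q(y,z)\le q(x,z+\ell)\quad\text{for every }z\in\RR.
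\]
Put $G(r)\coloneqq\int q(x,z+r)\rho(z)\,\dd z=\int q(x,z)\rho(z-r)\,\dd z$. Then $u(x)=G(0)$ and $G(-\ell)\le u(y)\le G(\ell)$. The function $G$ is nondecreasing and $C^1$, with
\[
G'(r)=-\int q(x,z)\rho'(z-r)\,\dd z\le\sup|g|\,\|\rho'\|_{L^1}.
\]
Hence $u$ is Lipschitz, and letting $y\to x$ gives $\sigma_t\,\lip(u)(x)\le G'(0)$.
\end{proof}

The next proposition yields the lower bound. For $p=2$ the function $u_t$ built in its proof is $\heat_tf$; for other exponents it depends nonlinearly on $f$.

\begin{prop}\label{prop:lower}
Let $p\in[1,\infty)$, $f\in L^p(\mass)\cap L^\infty(\mass)$ and $t>0$. There is $u_t\in L^p(\mass)$ with
\[
(c_p\sigma_t)^p\,\Ch_p(u_t)\le\EE_{p,t}(f),\qquad\|u_t-f\|_{L^p}^p\le C\,\EE_{p,t}(f),
\]
where $C$ depends only on $p$.
\end{prop}
\begin{proof}
Let $q$ be the quantiles of a bounded Borel representative of $f$, and put
\[
e(x)\coloneqq\Big(\int|q(x,z)-f(x)|^p\,\dd\gamma(z)\Big)^{1/p}.
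\]
By \eqref{eq:law}, $\int e^p\,\dd\mass=\EE_{p,t}(f)$. Define
\[
\rho(z)\coloneqq c_p^{-p}\int_{|z|}^\infty w^{p-1}\varphi(w)\,\dd w,\qquad u_t(x)\coloneqq\int q(x,z)\rho(z)\,\dd z.
\]
We have $\int\rho=1$, $\int\rho'=0$ and $|\rho'(z)|=c_p^{-p}|z|^{p-1}\varphi(z)$. Lemma \ref{lem:quantile} and H\"older's inequality give
\begin{equation}\label{eq:slope}
\sigma_t\,\lip(u_t)(x)\le c_p^{-p}\int|q(x,z)-f(x)|\,|z|^{p-1}\,\dd\gamma(z)\le\frac{e(x)}{c_p}.
\end{equation}
Since $\varphi(|z|+w)\le\varphi(z)e^{-w^2/2}$ for $w\ge0$, we also have $\rho(z)\le C(1+|z|)^{p-1}\varphi(z)$. By H\"older's inequality again,
\[
|u_t(x)-f(x)|\le\int|q(x,z)-f(x)|\rho(z)\,\dd z\le Ce(x).
\]
This gives the second claim and shows that $u_t\in L^p(\mass)$. The first follows from \eqref{eq:slope} and \eqref{eq:cutoff}.
\end{proof}

The upper bound holds at every time.

\begin{prop}\label{prop:upper}
Let $p\in[1,\infty)$, $f\in L^p(\mass)$ and $t>0$. Then $\EE_{p,t}(f)\le(c_p\tau_t)^p\,\Ch_p(f)$.
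\end{prop}
\begin{proof}
The seminorm $\EE_{p,t}^{1/p}$ is at most $2\|\cdot\|_{L^p}$, hence continuous in $L^p(\mass)$. By \eqref{eq:Ch}, it suffices to prove that
\begin{equation}\label{eq:upperlip}
\EE_{p,t}(f)^{1/p}\le c_p\tau_t\|\lip(f)\|_{L^p}\quad\text{for }f\in\LIPbs(\XX).
\end{equation}
For such $f$, the function $\delta f$ is bounded and $\mu_s(\{\delta f\ne0\})\le2\mass(\operatorname{supp}f)<\infty$ for all $s>0$. So the case $p=1$ of \eqref{eq:upperlip} follows by letting $p\searrow1$, and we may assume $p>1$. Let $p'$ be the conjugate exponent.

Apply Lemma \ref{lem:quantile} at time $s$ with $\rho=\varphi$. By \eqref{eq:law} we have $u=\heat_sg$, and $-\varphi'(z)=z\varphi(z)$. Hence, for every bounded Borel $g$,
\begin{equation}\label{eq:grad}
\sigma_s\,\lip(\heat_sg)(x)\le\int q(x,z)\,z\,\dd\gamma(z)\le c_p\big(\heat_s(|g|^{p'})(x)\big)^{1/p'}.
\end{equation}

To separate the variables $x$ and $y$, we first replace $|\cdot|^p$ by a polynomial $P$ with $P(0)=P'(0)=0$. Write $P(a-b)=\sum_{k\ge0}P_k(a)b^k$. Since $\sum_kP_k(f)f^k=0$, we have
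\begin{equation}\label{eq:poly}
\begin{split}
\int P(\delta f)\,\dd\mu_t&=\sum_{k\ge1}\int P_k(f)\big(\heat_t(f^k)-f^k\big)\,\dd\mass\\
&=-\int_0^t\!\!\int\sum_{k\ge1}P_k'(f)\,\nabla f\cdot\nabla\heat_s(f^k)\,\dd\mass\,\dd s.
\end{split}
\end{equation}
For the second equality, we used conservation of mass to replace $P_k(f)$ by $P_k(f)-P_k(0)\in W^{1,2}(\XX)$, and then the heat equation.

Fix $s>0$. For $a\in\RR$, the function $\sum_{k\ge1}P_k'(a)\heat_s(f^k)$ differs from $\heat_s(P'(a-f))$ by a constant. So \eqref{eq:grad} gives, at a.e.\ $x$,
\[
\Big|\sum_{k\ge1}P_k'(a)\,\nabla f\cdot\nabla\heat_s(f^k)\Big|\le\frac{c_p}{\sigma_s}\,\lip(f)\,\Big(\heat_s\big(|P'(a-f)|^{p'}\big)\Big)^{1/p'}.
\]
One null set serves for all rational $a$, and hence for all real $a$, because both sides are continuous in $a$. We may therefore take $a=f(x)$. With $L\coloneqq c_p\|\lip(f)\|_{L^p}$, \eqref{eq:poly} and H\"older's inequality yield
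\[
\int P(\delta f)\,\dd\mu_t\le L\int_0^t\|P'(\delta f)\|_{L^{p'}(\mu_s)}\,\frac{\dd s}{\sigma_s}.
\]
By the Weierstrass theorem, we can let $P\to|\cdot|^p$ in $C^1$ on a compact interval containing the range of $\delta f$. The uniform bound on $\mu_s(\{\delta f\ne0\})$ lets us pass to the limit, and we get
\[
\EE_{p,t}(f)\le pL\int_0^t\EE_{p,s}(f)^{1/p'}\,\frac{\dd s}{\sigma_s}\eqqcolon B(t)\quad\text{for all }t>0.
\]
Thus $B'\le pLB^{1/p'}/\sigma_t$, and so $\big((B+\varepsilon)^{1/p}\big)'\le L/\sigma_t$ for every $\varepsilon>0$. Integrating and letting $\varepsilon\searrow0$ gives $B(t)^{1/p}\le L\tau_t$, which proves \eqref{eq:upperlip}.
\end{proof}

\subsection{Proof of the main results}
\begin{proof}[Proof of Theorem \ref{main1}]
By Proposition \ref{prop:upper}, $\limsup_{t\searrow0}t^{-p/2}\EE_{p,t}(f)\le2^{p/2}c_p^p\,\Ch_p(f)$. In view of \eqref{eq:const}, it remains to show that
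\begin{equation}\label{eq:liminf}
2^{p/2}c_p^p\,\Ch_p(f)\le\liminf_{t\searrow0}t^{-p/2}\EE_{p,t}(f).
\end{equation}
Truncating $f$ does not increase $\EE_{p,t}(f)$, and the truncations converge to $f$ in $L^p(\mass)$. As $\Ch_p$ is lower semicontinuous, we may assume that $f$ is bounded. We may also assume that the lower limit is finite. Let $t_i\searrow0$ realize it. Then $\EE_{p,t_i}(f)\to0$, so the functions $u_{t_i}$ of Proposition \ref{prop:lower} converge to $f$ in $L^p(\mass)$. Therefore
\[
c_p^p\,\Ch_p(f)\le\liminf_{i\to\infty}c_p^p\,\Ch_p(u_{t_i})\le\lim_{i\to\infty}\frac{\EE_{p,t_i}(f)}{\sigma_{t_i}^p}=\lim_{i\to\infty}\frac{\EE_{p,t_i}(f)}{(2t_i)^{p/2}},
\]
which is \eqref{eq:liminf}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Take $p=1$ in Theorem \ref{main1} and use \eqref{eq:Ch1}.
\end{proof}

\subsection{An application: the jump formula}\label{sec:jump}
Let $\XX$ be $\RCD(K,N)$ with $N<\infty$. We write $\Per(E)\coloneqq|\DIFF\chi_E|(\XX)$, and $\partial^*E$ for the set of points where neither $E$ nor $\XX\setminus E$ has density zero. Let $f^\wedge\le f^\vee$ be the approximate lower and upper limits of $f$, and let $S_f\coloneqq\{f^\wedge<f^\vee\}$. Directly from these definitions,
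\begin{equation}\label{eq:levels}
\{f^\wedge<a<f^\vee\}\subseteq\partial^*\{f>a\}\subseteq\{f^\wedge\le a\le f^\vee\}.
\end{equation}
We denote by $\nu_f$ and $\nu_E$ the unit vector fields in the Gauss--Green formula of \cite{BG}. We use the coarea formula and the following facts from \cite{BPS,BG}.
\begin{itemize}
\item[a)] There is a constant multiple $\Surf$ of the codimension-one Hausdorff measure such that $|\DIFF\chi_E|=\Surf|_{\partial^*E}$ for every set $E$ of finite perimeter. In \cite{BPP} it is written $\frac{\omega_{n-1}}{\omega_n}\mathcal H^h$.
\item[b)] If $E,F$ have finite perimeter, then $\partial^*E\cap\partial^*F$ splits, up to an $\Surf$-null set, into the sets $N^\pm$ where $\nu_E=\pm\nu_F$. The formulas of \cite[Theorem 4.11]{BPS} for unions, intersections and differences add up to
\begin{align*}
\Per(E\cup F)+\Per(E\cap F)&=\Per(E)+\Per(F)-2\Surf(N^-),\\
\Per(E\setminus F)+\Per(F\setminus E)&=\Per(E)+\Per(F)-2\Surf(N^+).
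\end{align*}
\item[c)] If $f\in\BV(\XX)$, then for a.e.\ $a$ we have $\nu_{\{f>a\}}=\nu_f$ $\Surf$-a.e.\ on $\partial^*\{f>a\}$; see \cite[Lemma 3.27]{BG}.
\end{itemize}

\begin{thm}[{\cite[Theorem 1.3]{BPP}}]
If $f,g\in\BV(\XX)$ and $g\in L^\infty(\mass)$, then
\[
\lim_{t\searrow0}\frac1{\sqrt t}\int(f-\heat_tf)g\,\dd\mass=\frac1{\sqrt\pi}\int_{S_f\cap S_g}(f^\vee-f^\wedge)(g^\vee-g^\wedge)\,\nu_f\cdot\nu_g\,\dd\Surf.
\]
\end{thm}
\begin{proof}
Let $E,F$ be sets of finite perimeter, each of finite measure or with complement of finite measure. Up to additive constants, $\chi_E$ and $\chi_F$ belong to $L^1(\mass)$. For $\alpha,\beta\in\{0,\pm1\}$ we have $2\alpha\beta=|\alpha+\beta|-|\alpha-\beta|$. Hence Theorem \ref{main2}, coarea and b) give
\begin{align*}
\lim_{t\searrow0}\frac1{2\sqrt t}\int\delta\chi_E\,\delta\chi_F\,\dd\mu_t&=\frac{|\DIFF(\chi_E+\chi_F)|(\XX)-|\DIFF(\chi_E-\chi_F)|(\XX)}{2\sqrt\pi}\\
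&=\frac{\Surf(N^+)-\Surf(N^-)}{\sqrt\pi}=\frac1{\sqrt\pi}\int_{\partial^*E\cap\partial^*F}\nu_E\cdot\nu_F\,\dd\Surf.
\end{align*}
Now put $E_a\coloneqq\{f>a\}$ and $F_b\coloneqq\{g>b\}$. By the symmetry of $\mu_t$ and the layer-cake formula,
\[
\int(f-\heat_tf)g\,\dd\mass=\frac12\int\delta f\,\delta g\,\dd\mu_t=\frac12\iint\Big(\int\delta\chi_{E_a}\,\delta\chi_{F_b}\,\dd\mu_t\Big)\dd b\,\dd a.
\]
The inner integral vanishes for $|b|>\|g\|_{L^\infty}$. By Proposition \ref{prop:upper} its modulus is at most $c_1\tau_t\Per(E_a)$ for $a\neq0$, and this bound is integrable in $a$ by coarea. By dominated convergence and c), the limit in the statement equals
\[
\frac1{\sqrt\pi}\iint\Big(\int_{\partial^*E_a\cap\partial^*F_b}\nu_f\cdot\nu_g\,\dd\Surf\Big)\dd b\,\dd a.
\]
We apply Fubini's theorem twice, using \eqref{eq:levels}. For a.e.\ $a$ the measure $\Surf|_{\partial^*E_a}$ is finite, and integration in $b$ produces the factor $g^\vee-g^\wedge$, which vanishes outside $S_g$. The set $S_g$ is covered by countably many $\partial^*F_b$ of finite measure, so $\Surf|_{S_g}$ is $\sigma$-finite. Integration in $a$ then produces the factor $f^\vee-f^\wedge$ on $S_f$, and zero elsewhere.
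\end{proof}

\end{document}
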